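\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\CR}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Lipschitz Shadowing near Global Attractors]{A Characterization of Lipschitz Shadowing near Global Attractors in Banach Spaces}
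\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which $\mathcal C^1$ maps and semigroups on a Banach space have the Lipschitz Shadowing property in a neighborhood of their global attractor. For the time-one map of a semigroup, this happens if and only if the semigroup is Morse-Smale without periodic orbits. For general maps, and for semigroups when time may be reparametrized, it happens if and only if the chain recurrent set is hyperbolic and the strong transversality condition holds. No injectivity, compactness of the derivative, differentiability in time or inertial manifold is assumed. The first result improves the H\"older Shadowing theorem of Arrieta, Carvalho and Takaessu to the optimal exponent and provides its converse. As an application we obtain Lipschitz continuity of global attractors.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

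The long time behavior of a dissipative evolution equation is described by its global attractor $\A$. A perturbation or a discretization of the equation produces approximate orbits near $\A$, and the Shadowing property asks that they stay close to true orbits for all times. Its strongest form is Lipschitz Shadowing, where the distance has the order of the error made in one step. This is the form that gives optimal rates of convergence of attractors \cite{AS}.

On closed finite dimensional manifolds the property is completely understood. Diffeomorphisms and flows satisfying Axiom A and the strong transversality condition have Lipschitz Shadowing \cite{Pil}. The converse is due to Pilyugin and Tikhomirov \cite{PT} for diffeomorphisms, and to Palmer, Pilyugin and Tikhomirov \cite{PPT} for flows.

In infinite dimensions, shadowing near a hyperbolic set is classical \cite{CLP,SW}. Near a whole Morse-Smale attractor, it was first obtained by reduction to an inertial manifold \cite{Pil,AS}. Arrieta, Carvalho and Takaessu \cite[Theorem 1.1]{ACT} removed that reduction. They consider a Morse-Smale semigroup $\T$ without periodic orbits in a Hilbert space. They assume that $\T(t)$ is injective on $\A$, that its derivatives are isomorphisms onto their ranges, and that these derivatives are exponentially bounded and strongly continuous in $t$. They conclude that $\T(1)$ has Lipschitz Shadowing on $\A$, and $\alpha$-H\"older Shadowing for some $\alpha<1$ on bounded positively invariant neighborhoods of $\A$. The hypothesis on the range excludes parabolic equations, whose derivatives are compact operators.

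More recently, Tikhomirov \cite{T1,T2} proved Lipschitz Shadowing and stability theorems for generalized hyperbolic diffeomorphisms of Banach spaces. These results need no attractor, but they require a globally invertible map with bounded inverse derivative. Semiflows and the converse implication are left open in \cite{T1}.

Our first result gives the exponent $\alpha=1$ in any Banach space, without the additional hypotheses of \cite{ACT} listed above, and shows that the Morse-Smale condition is necessary. All definitions are in Section \ref{basic}.

\begin{theorem}\label{thmMS}
Let $\T=\{\T(t):t\ge0\}\subset\mathcal C^1(X)$ be a semigroup in a Banach space $X$ with global attractor $\A$. The following are equivalent:
\begin{enumerate}
\item $\T(1)$ has the Lipschitz Shadowing property on some neighborhood of $\A$;
\item $\T$ is a Morse-Smale semigroup without periodic orbits.
\end{enumerate}
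In this case $\T(1)$ has the Lipschitz Shadowing property on $\A$, and on every bounded positively invariant set on which it is uniformly continuous.
\end{theorem}

Uniform continuity is automatic on small neighborhoods of $\A$. On large ones it cannot be omitted, even for H\"older Shadowing (Example \ref{example}); the proof in \cite{ACT} uses a Lipschitz bound at this point, see \cite[Lemma 4.1]{ACT}. Also, (1) cannot be weakened to shadowing on $\A$ alone, as $\dot x=-x^3$ shows.

Theorem \ref{thmMS} follows from a characterization that allows periodic orbits and chaotic dynamics. We treat two settings together:
\begin{itemize}
\item[(D)] $f\in\mathcal C^1(X)$ is a map with global attractor $\A$;
\item[(C)] $\T\subset\mathcal C^1(X)$ is a semigroup with global attractor $\A$, and $f=\T(1)$. In this setting shadowing is understood with reparametrization of time.
\end{itemize}

\begin{theorem}\label{main}
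In each of the settings {\rm(D)} and {\rm(C)} the following are equivalent:
\begin{itemize}
\item[(a)] the Lipschitz Shadowing property holds on some neighborhood of $\A$;
\item[(b)] the chain recurrent set is hyperbolic, and the strong transversality condition holds;
\item[(c)] some hyperbolic set contains the $\omega$-limit set of every point of $\A$, and the strong transversality condition holds;
\item[(d)] the derivative is quasi-compact on $\A$, and the adjoint equation has no nonzero bounded solution annihilating the vector field (conditions {\rm(Q)} and {\rm(N)} of Definition \ref{defQN}).
\end{itemize}
In this case Lipschitz Shadowing holds on every bounded set $\U$ such that $f(\U)\subset\U$ and $f|_\U$ is uniformly continuous.
\end{theorem}

Thus the theorems of \cite{PT,PPT}, in their form involving hyperbolicity and transversality, hold near global attractors of arbitrary $\mathcal C^1$ systems. The finite dimension of the unstable spaces and the existence of a vector field on $\A$ are consequences of (a). We make no claim about topological conjugacy; for noninvertible maps in finite dimension see \cite{BK}. Taking the non-wandering set in (c), we obtain the following.

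\begin{corollary}\label{corper}
Every Morse-Smale semigroup, with or without periodic orbits, has the Lipschitz Shadowing property with reparametrization on a neighborhood of its global attractor.
\end{corollary}

Let us describe the proof. We do not construct compatible subbundles, which are the main tool of \cite{Pil,ACT}. We use the adjoint equation instead, because it does not involve inverses. Transversality says that this equation has no bounded solutions. A weak$^*$ compactness argument turns this into an estimate that is uniform over pseudo-orbits. Duality then gives bounded solutions of the linearized equation, and an iteration gives the shadowing orbit. In setting (C) the map $t\mapsto\T(t)x$ need not be differentiable for $x\notin\A$, so we return to $\A$ after every step of the iteration. For the converse, the main new point is that Lipschitz Shadowing forces quasi-compactness.

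Several ideas come from earlier work. The relation between transversality, bounded adjoint solutions and hyperbolicity on chain recurrent sets goes back to Ma\~n\'e \cite{Mane} and to Sacker and Sell (see \cite{SS} for Banach spaces). The test pseudo-orbits of Section \ref{necessity}, and the linear equation with a term in the direction of the flow, are those of \cite{PT,PPT}. The iteration in Lemma \ref{graves} is due to Graves \cite{Graves}. Proposition \ref{regularity} adapts the averaging argument of Bochner and Montgomery \cite{BM}; compare also \cite{HS}.

Section \ref{basic} contains the definitions. In Section \ref{linear} we study the linearized equation and prove (b)$\Rightarrow$(c)$\Rightarrow$(d). In Section \ref{neighborhood} we prove (d)$\Rightarrow$(a). In Section \ref{necessity} we prove (a)$\Rightarrow$(d)$\Rightarrow$(b) and deduce Theorem \ref{thmMS}. Section \ref{applications} gives applications, and the Appendix collects the functional analytic tools.

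\section{Basic concepts and known facts}\label{basic}

Throughout, $X$ is a real Banach space with closed unit ball $\B$. A \textbf{semigroup} is a family of maps with $\T(0)=I$ and $\T(t+s)=\T(t)\T(s)$ such that $(t,x)\mapsto\T(t)x$ is continuous on $[0,\infty)\times X$. A \textbf{global attractor} is a compact invariant set that attracts every bounded set.

An \textbf{orbit} is a sequence $\xi=(\xi_n)_{n\in\Z}$ with $f(\xi_n)=\xi_{n+1}$. A \textbf{global solution} is a map $\phi:\R\to X$ with $\T(s)\phi(t)=\phi(t+s)$ for $s\ge0$. Every point of $\A$ lies on at least one orbit in $\A$, and on a global solution in $\A$ in setting (C). A point with a bounded backward orbit belongs to $\A$.

\begin{definition}
A sequence $(x_n)_{n\in\Z}$ is a \textbf{$d$-pseudo-orbit} if $\|f(x_n)-x_{n+1}\|\le d$ for all $n$. The \textbf{Lipschitz Shadowing} property holds on a bounded set $\U$ if there are $L,d_0>0$ such that, for every $d$-pseudo-orbit in $\U$ with $d\le d_0$:
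\begin{itemize}
\item in setting (D), there is an orbit $\xi$ in $\A$ with $\|x_n-\xi_n\|\le Ld$ for all $n$;
\item in setting (C), there are a global solution $\phi$ in $\A$ and times $t_n$ with
\[
\|x_n-\phi(t_n)\|\le Ld,\qquad |t_n-t_{n-1}-1|\le Ld,\qquad n\in\Z .
\]
\end{itemize}
\end{definition}

The second notion is the discrete Lipschitz shadowing of \cite{PPT}. Item (1) of Theorem \ref{thmMS} refers to the first notion, for $f=\T(1)$.

The \textbf{chain recurrent set} $\CR$ consists of the points that lie on a periodic $d$-pseudo-orbit in $\A$ for every $d>0$. It is compact, satisfies $f(\CR)=\CR$, and contains the $\omega$-limit set under $f$ of every point of $\A$. The \textbf{non-wandering set} $\Omega$ of a semigroup consists of the points $x$ for which there are $x_k\to x$ and $t_k\to\infty$ with $\T(t_k)x_k\to x$. It also contains all $\omega$-limit sets.

The \textbf{vector field} is $F=0$ in setting (D). In setting (C) it is
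\[
F(a)=\lim_{h\downarrow0}\frac{\T(h)a-a}{h},\qquad a\in\A,
\]
wherever the limit exists. Along an orbit $\xi$ we write $A_n=Df(\xi_n)$, $F_n=F(\xi_n)$, and $A_{n,m}=A_{n-1}\cdots A_m$ for $n\ge m$, with $A_{m,m}=I$.

\begin{definition}\label{defhyp}
A compact set $\Lambda\subset\A$ with $f(\Lambda)=\Lambda$ is \textbf{hyperbolic} if $F$ exists on $\Lambda$ and there are $C>0$, $\lambda\in(0,1)$ with the following property. Along every orbit in $\Lambda$ there are decompositions
\[
X=E^s_n\oplus\R F_n\oplus E^u_n,\qquad \dim E^u_n<\infty,
\]
whose projections have norm at most $C$, such that $A_nE^s_n\subset E^s_{n+1}$, the map $A_n:E^u_n\to E^u_{n+1}$ is bijective, and
\[
\|A_{n+k,n}|_{E^s_n}\|\le C\lambda^k,\qquad \|(A_{n+k,n}|_{E^u_n})^{-1}\|\le C\lambda^k,\qquad k\ge0 .
\]
The middle summand is trivial when $F_n=0$.
\end{definition}

\begin{definition}
For an orbit $\xi$ in $\A$, let $S(\xi)$ be the space of values $v_0$ of solutions $(v_n)_{n\ge0}$ of $v_{n+1}=A_nv_n$ that tend to $0$ as $n\to+\infty$. Let $U(\xi)$ be the space of values $v_0$ of solutions $(v_n)_{n\le0}$ that tend to $0$ as $n\to-\infty$. The \textbf{strong transversality condition} holds if
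\[
S(\xi)+\R F_0+U(\xi)=X\qquad\text{for every orbit $\xi$ in $\A$.}
\]
A semigroup is \textbf{Morse-Smale} if $\Omega$ is a finite union of equilibria and periodic orbits, $\Omega$ is hyperbolic, and the strong transversality condition holds, both in setting (C).
\end{definition}

We will see in Subsection \ref{subreg} that the first half of each of (b), (c) and (d) implies that $F$ exists and is continuous on all of $\A$. Hence the second half is meaningful.

\begin{remark}
This is the usual transversality. Let $\xi$ connect hyperbolic equilibria $e_-$ and $e_+$, and let $S_n,U_n$ be the spaces associated with the shifted orbit $(\xi_{n+k})_k$. By the local invariant manifold theorem, $S_n=T_{\xi_n}W^s_{loc}(e_+)$ for large $n$, and $U_m=T_{\xi_m}W^u_{loc}(e_-)$ for large $-m$. Moreover $U_{n+1}=A_nU_n$ and $S_n=A_n^{-1}(S_{n+1})$, so $S_{n+1}+U_{n+1}=X$ implies $S_n+U_n=X$. Finally $F_n\in S_n$, because $F_n\to F(e_+)=0$.

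The condition therefore says that the maps $f^k:W^u_{loc}(e_-)\to X$ are transverse to $W^s_{loc}(e_+)$. In particular the semigroups of \cite[Definition 2.9]{ACT}, which have no homoclinic orbits \cite[Lemma 2.12]{ACT}, are Morse-Smale in our sense. For the invariant manifolds of periodic orbits, the tangent spaces are $S_n+\R F_n$ and $U_m+\R F_m$.
\end{remark}

For a bounded set $Z\subset X$, let $\chi(Z)$ be the infimum of the $r>0$ such that finitely many balls of radius $r$ cover $Z$. For $A\in\mathcal L(X)$ put $\chi(A)=\chi(A\B)$. This is a submultiplicative seminorm, it is bounded by $\|A\|$, and it vanishes exactly on compact operators.

\begin{definition}\label{defQN}
For continuous maps $B:\A\to\mathcal L(X)$ and $G:\A\to X$ consider the conditions:
\begin{itemize}
\item[(Q)] There is $N\ge1$ with $\sup_{a\in\A}\chi\big(B(f^{N-1}a)\cdots B(fa)B(a)\big)<1$.
\item[(N)] For every orbit $\xi$ in $\A$, the only bounded sequence $(\psi_n)_{n\in\Z}$ in $X^*$ with
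\[
\psi_n=B(\xi_n)^*\psi_{n+1},\qquad \psi_n(G(\xi_n))=0,\qquad n\in\Z,
\]
is the zero sequence.
\end{itemize}
Unless another pair is specified, these conditions refer to $(B,G)=(Df,F)$.
\end{definition}

Fix $M\ge1$ with $\|Df\|\le M$ on $\A$. Since $\A$ is compact, every $g\in\mathcal C^1(X)$ satisfies
\begin{equation}\label{taylor}
\|g(x)-g(y)-Dg(a)(x-y)\|\le o(1)\|x-y\|\quad\text{as }\|x-a\|+\|y-a\|\to0,
\end{equation}
uniformly in $a\in\A$. In particular $g$ is Lipschitz on a neighborhood of $\A$. Below, all symbols $O(\cdot)$ and $o(\cdot)$ are uniform in points, sequences and indices. They may depend on a number of iterates fixed beforehand. The letter $C$ denotes constants that are uniform in the same sense.

We call a bounded set $\U$ \textbf{admissible} if $f(\U)\subset\U$ and $f|_\U$ is uniformly continuous. The attractor is admissible. Every neighborhood of $\A$ contains a positively invariant one, and hence an admissible one by \eqref{taylor}.

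\begin{lemma}\label{close}
If $\U$ is admissible and $\varepsilon>0$, there is $d>0$ such that every $d$-pseudo-orbit in $\U$ stays within distance $\varepsilon$ of $\A$.
\end{lemma}
\begin{proof}
Choose $k$ such that $f^k(\U)$ lies within $\varepsilon/2$ of $\A$. By uniform continuity, $\|x_n-f^k(x_{n-k})\|\le\varepsilon/2$ for all $n$ if $d$ is small.
\end{proof}

\section{The Linearized Equation in the Global Attractor}\label{linear}

In this section we first show that hyperbolicity gives quasi-compactness, and that quasi-compactness gives regularity in time. We then solve the linearized equation along pseudo-orbits.

\subsection{Quasi-compactness and the vector field}\label{subreg}

\begin{lemma}\label{hypQ}
If a hyperbolic set $\Lambda$ contains the $\omega$-limit set of every point of $\A$, then {\rm(Q)} holds.
\end{lemma}
\begin{proof}
The space $\R F_0\oplus E^u_0$ is finite dimensional, so $\chi(Df^k)\le C^2\lambda^k$ on $\Lambda$. Hence, for some $k$, we have $\chi(Df^k)<1/2$ on a neighborhood of $\Lambda$. The forward orbit of any $a\in\A$ eventually stays in this neighborhood, so $\chi(Df^n(a))\to0$. By continuity and compactness there is $m$ such that every $a\in\A$ satisfies $\chi(Df^{n(a)}(a))\le1/2$ for some $1\le n(a)\le m$. Submultiplicativity now gives $\chi(Df^n(a))\le M^m2^{-\lfloor n/m\rfloor}$ for all $n$ and $a$.
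\end{proof}

\begin{proposition}\label{regularity}
In setting {\rm(C)}, if $Df$ satisfies {\rm(Q)}, then $F$ exists and is continuous on $\A$. Every global solution in $\A$ is of class $\mathcal C^1$ and satisfies $\phi'=F(\phi)$.
\end{proposition}
\begin{proof}
Let $m(h)=\max_{a\in\A}\|\T(h)a-a\|$, which tends to $0$ with $h$. Take any sequences $h_k\downarrow0$ and $a_k\in\A$, and put
\[
m_k=\max\{h_k,m(h_k)\},\qquad u_k(a)=\frac{\T(h_k)a-a}{m_k}\in\B .
\]
By \eqref{taylor}, for each fixed $t\ge0$,
\begin{equation}\label{secant}
u_k(\T(t)a)=D\T(t)(a)u_k(a)+o(1)\quad\text{as }k\to\infty,\text{ uniformly in }a\in\A .
\end{equation}
Choose global solutions $\phi_k$ in $\A$ with $\phi_k(0)=a_k$. They are equicontinuous. After passing to a subsequence, they converge locally uniformly to a global solution $\phi$, and $h_k/m_k\to c\in[0,1]$.

By \eqref{secant}, for every $j$ the distance from $u_k(\phi_k(-1))$ to $Df^j(\phi(-1-j))\B$ tends to $0$. So (Q) shows that the sequence $u_k(\phi_k(-1))$ is relatively compact, and we may assume that it converges to some $z_*$. By \eqref{secant} again,
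\[
u_k(\phi_k(t))\to z(t):=D\T(t+1)(\phi(-1))z_*,\qquad t\ge-1 .
\]
On the other hand,
\[
\int_{-1}^t u_k(\phi_k(s))\,ds=\frac1{m_k}\Big(\int_t^{t+h_k}\phi_k-\int_{-1}^{-1+h_k}\phi_k\Big)\to c\,(\phi(t)-\phi(-1)).
\]
Dominated convergence gives $\int_{-1}^tz=c(\phi(t)-\phi(-1))$. Let $t\in(-1,0)$ be a Lebesgue point of $z$, and note that $z(0)=D\T(-t)(\phi(t))z(t)$. If $c=0$, then $z(t)=0$, and so $z(0)=0$. If $c>0$, then $c\phi'(t)=z(t)$. Since $\phi(s)=\T(-t)\phi(t+s)$, the derivative $\phi'(0)$ then exists and $c\phi'(0)=z(0)$.

Suppose that $m(h_k)/h_k\to\infty$ for some sequence, and choose $a_k$ attaining $m(h_k)$. Then $c=0$ and $\|z(0)\|=1$, a contradiction. Hence $c>0$ for every choice of the sequences.

Now let $a_k\to a$. We have shown that $F(a)=\phi'(0)$ exists, and that $(\T(h_k)a_k-a_k)/h_k\to F(a)$ along a subsequence. As the sequences were arbitrary, $(\T(h)b-b)/h\to F(a)$ when $h\downarrow0$ and $b\to a$ in $\A$. Thus $F$ is continuous. Finally, a continuous curve with continuous right derivative is $\mathcal C^1$.
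\end{proof}

Under (Q), the chain rule and the uniform continuity of $F$ give, in setting (C),
\begin{equation}\label{flow}
\phi(t+s)=\phi(t)+sF(\phi(t))+o(|s|)\quad\text{as }s\to0
\end{equation}
for all global solutions in $\A$. In both settings they give
\begin{equation}\label{tangent}
Df(a)F(a)=F(f(a)),\qquad \dist(a+sF(a),\A)=o(|s|),\qquad a\in\A .
\end{equation}

\begin{proof}[Proof of {\rm(b)}$\Rightarrow${\rm(c)}$\Rightarrow${\rm(d)}]
For the first implication take $\Lambda=\CR$. Assume (c). Lemma \ref{hypQ} gives (Q). Let $\psi$ be a bounded sequence as in (N). If $v_{n+1}=A_nv_n$, then $\psi_n(v_n)$ is independent of $n$. Hence $\psi_0$ vanishes on $S(\xi)$ and on $U(\xi)$. It also vanishes on $F_0$, so $\psi_0=0$. The same argument for the shifted orbits gives $\psi=0$.
\end{proof}

\subsection{Bounded solutions along pseudo-orbits}

Given a pair $(B,G)$ and a sequence $(a_n)$ in $\A$, write $B_n=B(a_n)$ and $G_n=G(a_n)$. We consider the equation
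\begin{equation}\label{control}
v_n=B_{n-1}v_{n-1}+s_nG_n+g_n,\qquad n\in\Z,
\end{equation}
in the unknowns $v_n\in X$ and $s_n\in\R$. For a sequence $\psi$ in $X^*$ put
\[
\delta_n(\psi)=\|\psi_n-B_n^*\psi_{n+1}\|+|\psi_n(G_n)| .
\]

\begin{proposition}\label{green}
Let $(B,G)$ satisfy {\rm(Q)} and {\rm(N)}. There are $\eta,\theta,K>0$ such that the following holds for every $\eta$-pseudo-orbit $(a_n)$ in $\A$ and every $m\in\Z$.
\begin{enumerate}
\item If $\sup_ne^{-\theta|n-m|}\|\psi_n\|<\infty$, then
\[
\sup_ne^{-\theta|n-m|}\|\psi_n\|\le K\sup_ne^{-\theta|n-m|}\delta_n(\psi).
\]
\item If $g_n=0$ for $n\ne m$, then \eqref{control} has a solution with
\[
\max\{\|v_n\|,|s_n|\}\le Ke^{-\theta|n-m|}\|g_m\| .
\]
\item If $\beta\in\{0,\theta/2\}$ and $\|g_n\|\le e^{\beta n}$ for all $n$, then \eqref{control} has a solution with $\max\{\|v_n\|,|s_n|\}\le Ke^{\beta n}$.
\end{enumerate}
\end{proposition}
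\begin{proof}
We first claim that there are $\eta,K_0>0$ such that, along every $\eta$-pseudo-orbit in $\A$,
\begin{equation}\label{adjoint}
\sup_n\|\psi_n\|\le K_0\sup_n\delta_n(\psi)\qquad\text{for all bounded }\psi .
\end{equation}
Otherwise there are $1/k$-pseudo-orbits $a^k$ and sequences $\psi^k$ with $\sup_n\|\psi^k_n\|=1$ and $\sup_n\delta_n(\psi^k)\le1/k$. After a shift, $\|\psi^k_0\|\ge1/2$. By the Banach-Alaoglu and Tychonoff theorems there is a subnet along which, for every $n$, $a^k_n\to\xi_n$ in norm and $\psi^k_n\to\psi_n$ weakly$^*$. Then $\xi$ is an orbit and $\psi$ satisfies the equations in (N). So $\psi=0$.

By (Q) we can choose $j$ such that $\Pi=B(\xi_{j-1})\cdots B(\xi_0)$ has $\chi(\Pi)<1/4$. Cover $\Pi\B$ by balls of radius $1/4$ with centers $y_1,\dots,y_p$. Since $\|\psi^k_0-\Pi^*\psi^k_j\|\to0$, we get
\[
\|\psi^k_0\|\le\tfrac14+\max_i|\psi^k_j(y_i)|+o(1)\to\tfrac14 .
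\]
This contradiction proves \eqref{adjoint}.

Choose $\theta>0$ with $K_0(e^\theta-1)\sup_\A\|B\|\le1/2$, and put $\kappa_n=e^{-\theta|n-m|}$. The sequence $\tilde\psi_n=\kappa_n\psi_n$ satisfies
\[
\delta_n(\tilde\psi)\le\kappa_n\delta_n(\psi)+(e^\theta-1)\|B_n\|\,\|\tilde\psi_{n+1}\| .
\]
Thus \eqref{adjoint} gives (1) with constant $2K_0$.

For (2), consider the operator $(v,s)\mapsto(v_n-B_{n-1}v_{n-1}-s_nG_n)_n$ between the sequence spaces with norms $\sum\kappa_n^{-1}\max\{\|v_n\|,|s_n|\}$ and $\sum\kappa_n^{-1}\|g_n\|$. The dual of the second space has norm $\sup\kappa_n\|\psi_n\|$. The adjoint operator sends $\psi$ to an element of norm $\sup\kappa_n\delta_n(\psi)$, so it is bounded below by (1). Lemma \ref{duality} gives (2) with constant $3K_0$.

For (3), choose a solution as in (2) for each term $g_m$, and add these solutions. The series converges for each $n$, and its sum is bounded by $3K_0e^{\beta n}\sum_{j\in\Z}e^{-\theta|j|/2}$. Take $K=3K_0\sum_je^{-\theta|j|/2}$.
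\end{proof}

Along true orbits the term $s_nF_n$ can be absorbed into $v_n$.

\begin{lemma}\label{split}
Assume {\rm(d)}, and let $\lambda=e^{-\theta/2}$. Let $Y$ be the Banach space of sequences $(v_n)_{n\le0}$ with $\|v\|_Y=\sup\lambda^{-|n|}\|v_n\|<\infty$. For an orbit $\xi$ in $\A$ define $\D\in\mathcal L(Y)$ by $(\D v)_n=v_n-A_{n-1}v_{n-1}$. Then:
\begin{enumerate}
\item every $g\in Y$ equals $\D v$ for some $v$ with $\|v\|_Y\le C\|g\|_Y$;
\item every $u\in X$ can be written as $u=u^s+cF_0+w_0$, where $w\in Y$, $\D w=0$, and
\[
|c|+\|w\|_Y\le C\|u\|,\qquad \|A_{n,0}u^s\|\le C\lambda^n\|u\|\quad(n\ge0).
\]
\end{enumerate}
In particular, the strong transversality condition holds.
\end{lemma}
\begin{proof}
Let $(v,s)$ solve \eqref{control} along $\xi$, with $s_n$ decaying exponentially as $n\to-\infty$. Put $\tau_n=\sum_{j\le n}s_j$ and $\tilde v_n=v_n-\tau_nF_n$. Since $A_{n-1}F_{n-1}=F_n$, we have $\tilde v_n=A_{n-1}\tilde v_{n-1}+g_n$.

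For (1), extend $g$ by zero and use Proposition \ref{green}(3) with $\beta=\theta/2$. Then $\tilde v$ is the required preimage.

For (2), use Proposition \ref{green}(2) with $m=0$ and $g_0=u$. Let $\tau_\infty=\sum_{j\in\Z}s_j$, and take
\[
u^s=\tilde v_0+\tau_\infty F_0,\qquad c=-\tau_\infty,\qquad w_0=-A_{-1}\tilde v_{-1},\qquad w_n=-\tilde v_n\quad(n<0).
\]
The estimates follow, because $A_{n,0}u^s=v_n+(\tau_\infty-\tau_n)F_n$ for $n\ge0$.
\end{proof}

\section{Lipschitz Shadowing in a Neighborhood of the Global Attractor}\label{neighborhood}

Throughout this section we assume (d), and $\eta,K$ are the constants of Proposition \ref{green} for $(Df,F)$. We prove Lipschitz Shadowing on every admissible set $\U$. This gives (d)$\Rightarrow$(a) and the last assertion of Theorem \ref{main}.

\subsection{Maps}

\begin{proof}[Proof in setting {\rm(D)}]
Let $(x_n)$ be a $d$-pseudo-orbit in $\U$, and let $a_n\in\A$ be a nearest point to $x_n$. By Lemma \ref{close}, $\sup_n\|x_n-a_n\|\to0$ as $d\to0$. So $(a_n)$ is an $\eta$-pseudo-orbit for small $d$. On $\ell^\infty(\Z,X)$ put
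\begin{align*}
(\D v)_n&=v_n-Df(a_{n-1})v_{n-1},\\
R(v)_n&=f(x_{n-1}+v_{n-1})-x_n-Df(a_{n-1})v_{n-1}.
\end{align*}
By Proposition \ref{green}(3), every $g$ has a preimage under $\D$ of norm at most $K\|g\|$. We have $\|R(0)\|\le d$. By \eqref{taylor}, $\Lip R\le1/(2K)$ on the ball of radius $2Kd$ if $d$ is small. Lemma \ref{graves} gives $v$ with $\|v\|\le2Kd$ and $\D v=R(v)$. This equation says that $(x_n+v_n)$ is an orbit. It is bounded, so it lies in $\A$.
\end{proof}

\subsection{The distance to the attractor}

The next lemma holds in both settings. It replaces the H\"older estimate of \cite[Lemma 4.1]{ACT}.

\begin{lemma}\label{attraction}
There are $k\ge1$ and $r_0>0$ such that
\[
\dist(f^k(x),\A)\le\tfrac12\dist(x,\A)\qquad\text{whenever }\dist(x,\A)\le r_0 .
\]
Consequently, for small $d$, every $d$-pseudo-orbit in $\U$ stays within distance $Cd$ of $\A$.
\end{lemma}
\begin{proof}
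Write $x=\xi_0+u$, where $\xi$ is an orbit in $\A$ and $r=\|u\|=\dist(x,\A)$. Decompose $u=u^s+cF_0+w_0$ as in Lemma \ref{split}. For small $v\in Y$ put
\[
R(v)_n=f(\xi_{n-1}+v_{n-1})-\xi_n-A_{n-1}v_{n-1},\qquad n\le0 .
\]
Then $R(0)=0$, and by \eqref{taylor} the Lipschitz constant of $R$ on a ball of radius $O(r)$ about $0$ in $Y$ is $o(1)$. Hence $\|R(w)-\D w\|_Y=o(r)$. Lemmas \ref{split}(1) and \ref{graves} give a solution of $\D v=R(v)$ with $\|v-w\|_Y=o(r)$.

The sequence $(\xi_n+v_n)_{n\le0}$ is a bounded backward orbit. Therefore $b=\xi_0+v_0$ belongs to $\A$, and $b=\xi_0+w_0+o(r)$. By \eqref{tangent} there is $b'\in\A$ with
\[
b'=b+cF(b)+o(r)=x-u^s+o(r).
\]
Choose $k$ such that $C\lambda^k\le1/4$ in Lemma \ref{split}(2). Then
\[
\dist(f^k(x),\A)\le\|f^k(x)-f^k(b')\|\le\|A_{k,0}u^s\|+o(r)\le r/4+o(r),
\]
which proves the first assertion.

For small $d$, Lemma \ref{close} places a $d$-pseudo-orbit so close to $\A$ that the first assertion applies and $\|x_n-f^k(x_{n-k})\|\le Cd$. Thus $\dist(x_n,\A)\le\frac12\dist(x_{n-k},\A)+Cd$. Taking the supremum over $n$ finishes the proof.
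\end{proof}

\subsection{Semigroups}

We now work in setting (C). The function $\ell(t)=\Lip(\T(t)|_\A)$ is finite by \eqref{taylor}. It is also lower semicontinuous and submultiplicative. By Baire's theorem it is bounded on some interval $[p,q]\subset(0,1/2)$ with $p<q$. Every $t\in[1/2,4]$ has the form $t'+j(q-p)$ with $t'\in[p,q]$ and $j\ge0$ bounded. Therefore
\begin{equation}\label{lip}
\ell_0:=\sup_{1/2\le t\le4}\ell(t)<\infty .
\end{equation}

Call a map $\gamma:\R\to\A$ a \textbf{$d$-pseudo-solution} if $\|\T(\tau)\gamma(t)-\gamma(t+\tau)\|\le d$ for all $t\in\R$ and $\tau\in[1/2,2]$. We will use the following construction. Suppose that $b_n\in\A$, $t_n-t_{n-1}\in[1/2,3/2]$ and $\|\T(t_n-t_{n-1})b_{n-1}-b_n\|\le\delta$ for all $n$. Then
\begin{equation}\label{interp}
\gamma(t)=\T(t-t_{n-1})b_{n-1},\qquad t_n\le t<t_{n+1},
\end{equation}
is a $4\ell_0\delta$-pseudo-solution. Indeed, if $t\in[t_n,t_{n+1})$ and $t+\tau\in[t_m,t_{m+1})$, then $m-n\le4$ and
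\[
\T(\tau)\gamma(t)-\gamma(t+\tau)=\sum_{j=n}^{m-1}\big[\T(t+\tau-t_j)\T(t_j-t_{j-1})b_{j-1}-\T(t+\tau-t_j)b_j\big],
\]
where all the times $t+\tau-t_j$ lie in $[1/2,4]$.

\begin{lemma}\label{newton}
Let $d>0$ be small and let $\gamma$ be a $d$-pseudo-solution. There are a $d/2$-pseudo-solution $\tilde\gamma$ and an increasing homeomorphism $h$ of $\R$ such that
\[
h(0)=0,\qquad \Lip(h-\mathrm{id})\le Kd,\qquad \sup_t\|\gamma(t)-\tilde\gamma(h(t))\|\le Cd .
\]
\end{lemma}
\begin{proof}
The points $a_n=\gamma(n)$ form a $d$-pseudo-orbit in $\A$. Solve \eqref{control} along it, with $g_n=f(a_{n-1})-a_n$ and $\|v_n\|,|s_n|\le Kd$. By \eqref{taylor}, the points $y_n=a_n+v_n$ satisfy
\begin{equation}\label{step}
y_n=f(y_{n-1})+s_nF(a_n)+o(d).
\end{equation}

We claim that $\dist(y_n,\A)=o(d)$. Let $k$ be as in Lemma \ref{attraction}. Since $Df(a_{n-1})F(a_{n-1})=F(a_n)+o(1)$, iterating \eqref{step} gives
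\[
y_n=f^k(y_{n-k})+\sigma_nF(a_n)+o(d),\qquad \sigma_n=s_{n-k+1}+\dots+s_n .
\]
Let $b\in\A$ be a nearest point to $f^k(y_{n-k})$. Then $b=a_n+O(d)$, so $b+\sigma_nF(a_n)$ lies within $o(d)$ of $\A$ by \eqref{tangent}. Lemma \ref{attraction} now gives
\[
\dist(y_n,\A)\le\tfrac12\dist(y_{n-k},\A)+o(d).
\]
Taking the supremum over $n$ proves the claim.

Choose $b_n\in\A$ with $b_n=y_n+o(d)$. By \eqref{flow} and \eqref{step},
\[
\T(1+s_n)b_{n-1}=f(b_{n-1})+s_nF(a_n)+o(d)=b_n+o(d).
\]
Put $t_0=0$ and $t_n-t_{n-1}=1+s_n$, and define $\tilde\gamma$ by \eqref{interp}. It is an $o(d)$-pseudo-solution. Let $h$ be affine on each interval $[n,n+1]$, with $h(n)=t_n$. For $t\in[n,n+1)$ we have
\[
\gamma(t)=\T(t-n+1)a_{n-1}+O(d),\qquad \tilde\gamma(h(t))=\T(h(t)-t_{n-1})b_{n-1}.
\]
The two times differ by $O(d)$, and so do the two initial points. The last estimate follows from \eqref{lip} and the boundedness of $F$.
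\end{proof}

\begin{proof}[Proof in setting {\rm(C)}]
Let $(x_n)$ be a $d$-pseudo-orbit in $\U$, with $d>0$ small. By Lemma \ref{attraction}, nearest points in $\A$ form an $O(d)$-pseudo-orbit at distance $O(d)$ from $(x_n)$. Formula \eqref{interp} with $t_n=n$ gives an $O(d)$-pseudo-solution $\gamma_0$ with $\gamma_0(n)=x_n+O(d)$.

Applying Lemma \ref{newton} repeatedly, we obtain $O(2^{-j}d)$-pseudo-solutions $\gamma_j$ and homeomorphisms $h_j$. Let $H_j=h_j\circ\dots\circ h_1$. Since $\sum2^{-j}<\infty$, we have, uniformly in $j$,
\[
H_j(0)=0,\qquad \Lip(H_j-\mathrm{id})\le Cd,\qquad \|\gamma_j(H_j(n))-x_n\|\le Cd .
\]
Along a subsequence, $H_j(n)\to t_n$ and $\gamma_j(H_j(n))\to p_n\in\A$ for every $n$. Then $|t_n-t_{n-1}-1|\le Cd$ and $\|p_n-x_n\|\le Cd$. The errors of the $\gamma_j$ tend to zero, so $\T(t_n-t_{n-1})p_{n-1}=p_n$. Hence $\phi(t)=\T(t-t_n)p_n$, for $t_n\le t\le t_{n+1}$, is the required global solution.
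\end{proof}

We finish the section by showing that the uniform continuity of $f|_\U$ is needed.

\begin{example}\label{example}
Let $X=\ell^2$ with its usual basis $(e_k)$, and let $0<\delta_k\le1/10$ with $\delta_k\to0$. Choose a smooth function $a:X\to(0,1]$ that equals $1$ outside the balls $B(e_k,2\delta_k)$, equals $\delta_k$ on $B(e_k,\delta_k)$, and is at least $\delta_k$ on $B(e_k,2\delta_k)$. Let $\T$ be the flow of $\dot x=-a(x)x$.

A solution meets at most one of the balls, and spends at most $5$ units of time in it. Hence $\|\T(t)x\|\le e^{5-t}\|x\|$ for $t\ge0$, and $\T$ is Morse-Smale with $\A=\{0\}$. The ball $B(0,2)$ is positively invariant. However, $\|\T(1)e_k-e_k\|\le\delta_k$, so the constant sequence $e_k$ is a $\delta_k$-pseudo-orbit at distance $1$ from the only bounded orbit.
\end{example}

\section{Necessity of Hyperbolicity and Transversality}\label{necessity}

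In this section we complete the proofs of Theorems \ref{main} and \ref{thmMS}.

\subsection{From shadowing to the linear conditions}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(d)}]
Let Lipschitz Shadowing hold with constant $L$ on a neighborhood $\U$ of $\A$. Shrinking $\U$, we may assume that $f(\U)\subset\U$. Take an orbit $\xi$ in $\A$, integers $p<q$ and vectors $g_{p+1},\dots,g_q\in\B$. Put $z_p=0$ and $z_n=A_{n-1}z_{n-1}+g_n$, and define
\begin{equation}\label{test}
x_n=\begin{cases}\xi_n,&n\le p,\\ \xi_n+rz_n,&p\le n\le q,\\ f^{n-q}(x_q),&n\ge q.\end{cases}
\end{equation}
We have $x_n-f(x_{n-1})=rg_n+o(r)$ for $p<n\le q$. Hence, for all $r>0$ below a threshold that depends only on $q-p$, this is a $2r$-pseudo-orbit in $\U$.

\emph{Condition {\rm(Q)}.} Take $p=0$, and let
\[
Z_q=\Big\{\sum_{m=1}^qA_{q,m}g_m:\ g_m\in\B\Big\}
\]
be the set of all possible values of $z_q$. Shadowing gives $\dist(\xi_q+rz_q,\A)\le2Lr$, that is,
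\[
Z_q\subset r^{-1}(\A-\xi_q)+2L\B .
\]
Since $\A$ is compact, $\chi(Z_q)\le2L$ for every $q\ge1$. Now $A_{m,0}\B\subset MZ_m$, so there are finite sets $J_m$ with $A_{m,0}\B\subset J_m+3LM\B$. The identity $NA_{N,0}u=\sum_{m=1}^NA_{N,m}(A_{m,0}u)$ gives
\[
NA_{N,0}\B\subset\sum_{m=1}^NA_{N,m}J_m+3LM\,Z_N .
\]
Therefore $\chi(Df^N(\xi_0))\le6L^2M/N$, and (Q) follows. In particular \eqref{flow} and \eqref{tangent} are now available.

\emph{Condition {\rm(N)}.} Let $\psi$ be a bounded sequence as in (N) along $\xi$. Choose $g_n\in\B$ with $\psi_n(g_n)\ge\|\psi_n\|/2$. Let $y_n\in\A$ be the points that shadow \eqref{test}. Put $\sigma_n=t_n-t_{n-1}-1$ in setting (C), and $\sigma_n=0$ in setting (D). Then $\sigma_n=O(r)$, and by \eqref{flow}
\[
y_n=f(y_{n-1})+\sigma_nF_n+o(r),\qquad p<n\le q .
\]
So the vectors $v_n=(x_n-y_n)/r$ satisfy $\|v_n\|\le2L$ and
\[
v_n-A_{n-1}v_{n-1}=g_n-r^{-1}\sigma_nF_n+o(1).
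\]
Apply $\psi_n$ and sum over $p<n\le q$. The left side telescopes to $\psi_q(v_q)-\psi_p(v_p)$. Letting $r\to0$, we obtain
\[
\sum_{p<n\le q}\|\psi_n\|\le4L\,(\|\psi_p\|+\|\psi_q\|).
\]
The right side is bounded, so $\sum_n\|\psi_n\|<\infty$. Then the right side tends to $0$ as $p\to-\infty$ and $q\to\infty$. Hence $\psi=0$.
\end{proof}

\subsection{Hyperbolicity of the chain recurrent set}

\begin{lemma}\label{dichotomy}
Let $(B,0)$ satisfy {\rm(Q)} and {\rm(N)}. Along every orbit $\xi$ in $\CR$, the sequence $B_n=B(\xi_n)$ has an exponential dichotomy, with projections of finite rank and constants independent of $\xi$. Moreover,
\begin{equation}\label{injective}
\sup_n\|v_n\|\le K\sup_n\|v_n-B_{n-1}v_{n-1}\|\qquad\text{for all bounded }v .
\end{equation}
\end{lemma}
\begin{proof}
Consider first a $d$-pseudo-orbit in $\A$ of period $p$, and let $\Pi=B_{p-1}\cdots B_0$ be the product along it. If $d\le\eta$ is small enough, then by (Q) and continuity each product of $N$ consecutive operators $B_n$ has $\chi<1$. Hence $\chi(\Pi^N)<1$.

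Suppose that the spectrum of $\Pi$ contains a point $\mu$ with $|\mu|=1$. By Lemma \ref{spectrum}, $\Pi^*\varphi=\mu\varphi$ for some complex functional $\varphi\ne0$. Setting $\psi_{jp}=\mu^{-j}\varphi$ determines a bounded solution of $\psi_n=B_n^*\psi_{n+1}$. Its real or imaginary part contradicts Proposition \ref{green}(1). So the spectrum of $\Pi$ misses the unit circle, and $v_n=B_{n-1}v_{n-1}$ has no nonzero bounded solution. Together with Proposition \ref{green}(3), this proves \eqref{injective} along the periodic pseudo-orbit.

Now let $\xi$ be an orbit in $\CR$ and let $j\ge1$. There are periodic $d$-pseudo-orbits with $a_{-j}=\xi_{-j}$, and they converge to $\xi$ on $[-j,j]$ as $d\to0$. Hence \eqref{injective} holds along $\xi$ for finitely supported $v$. For bounded $v$, apply it to the sequence $\max\{0,1-|n-m|/j\}\,v_n$ and let $j\to\infty$. This bounds $\|v_m\|$ and proves \eqref{injective}.

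By \eqref{injective} and Proposition \ref{green}(3), the hypothesis of Theorem \ref{henry} holds. Let $P_n$ be the resulting projections. If $g$ is supported at $m$, the unique bounded solution is $B_{n,m}(I-P_m)g_m$ for $n\ge m$, and $-B_{n,m}P_mg_m$ for $n<m$. So Proposition \ref{green}(2) gives constants independent of $\xi$. Finally,
\[
\chi(P_m)\le\chi(B_{m,m-n})\,\|B_{m-n,m}P_m\|\to0\qquad\text{as }n\to\infty .
\]
Thus $P_m$ is a compact projection, and it has finite rank.
\end{proof}

\begin{proof}[Proof of {\rm(d)}$\Rightarrow${\rm(b)}]
Transversality was proved in Lemma \ref{split}. Let $\theta,K$ be the constants of Proposition \ref{green} for $(Df,F)$. Choose $\varepsilon\in(0,\theta]$ so small that $\rho Df$ satisfies (Q) for both values $\rho=e^{\pm\varepsilon}$.

The pairs $(\rho Df,0)$ also satisfy (N). Indeed, let $\psi$ be bounded with $\psi_n=\rho A_n^*\psi_{n+1}$. The bounded sequence $c_n=\psi_n(F_n)$ satisfies $c_n=\rho c_{n+1}$, so it vanishes. Then $\tilde\psi_n=\rho^n\psi_n$ satisfies $\delta_n(\tilde\psi)=0$ for the pair $(Df,F)$, and $\|\tilde\psi_n\|=O(e^{\theta|n|})$. Proposition \ref{green}(1) gives $\psi=0$.

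Let $\xi$ be an orbit in $\CR$. Lemma \ref{dichotomy} provides finite rank projections $P_n^\pm$ for the sequences $e^{\pm\varepsilon}A_n$. In particular, for $k\ge0$,
\begin{equation}\label{rates}
\|A_{n+k,n}(I-P^\pm_n)\|\le Ce^{\mp\varepsilon k},\qquad \|A_{n-k,n}P^\pm_n\|\le Ce^{\pm\varepsilon k}.
\end{equation}
The description of kernels and ranges in Theorem \ref{henry} shows that $\ker P^+_n\subset\ker P^-_n$ and $\operatorname{ran}P^-_n\subset\operatorname{ran}P^+_n$. Hence $P^c_n=P^+_n-P^-_n$ is a projection, and $X=E^s_n\oplus E^c_n\oplus E^u_n$, where
\[
E^s_n=\ker P^+_n,\qquad E^c_n=\operatorname{ran}P^c_n=\operatorname{ran}P^+_n\cap\ker P^-_n,\qquad E^u_n=\operatorname{ran}P^-_n .
\]
By \eqref{rates}, the spaces $E^s_n$ and $E^u_n$ satisfy Definition \ref{defhyp} with $\lambda=e^{-\varepsilon}$. It remains to show that $E^c_n=\R F_n$, and it suffices to treat $n=0$.

The maps $A_n:E^c_n\to E^c_{n+1}$ are bijective. By \eqref{rates}, the resulting maps $A_{0,n}:E^c_n\to E^c_0$ have norm at most $Ce^{\varepsilon|n|}$ for all $n\in\Z$. Also $F_n\in E^c_n$, because $(F_n)$ is a bounded solution of $v_{n+1}=A_nv_n$. Given a functional $l$ on $E^c_0$, put $\psi_n=l\circ A_{0,n}P^c_n$. Then
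\[
\psi_n=A_n^*\psi_{n+1},\qquad \psi_n(F_n)=l(F_0),\qquad \|\psi_n\|=O(e^{\theta|n|}).
\]
Proposition \ref{green}(1) gives
\begin{equation}\label{center}
\|l\|\le\|\psi_0\|\le K|l(F_0)| .
\end{equation}
So no nonzero functional on $E^c_0$ annihilates $F_0$, that is, $E^c_0=\R F_0$. This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
By \eqref{center}, at each point of $\CR$ either $F=0$ or $\|F\|\ge1/K$. So in setting (C) the equilibria are separated from the rest of $\CR$, as in the usual formulation of Axiom A for flows.
\end{remark}

\subsection{Morse-Smale semigroups}

\begin{proof}[Proof of Theorem \ref{thmMS}]
Assume (2). Since $F=0$ on $\Omega$, this set is also hyperbolic in setting (D). Along an orbit in $\A$ we have $\xi_n\to\Omega$ as $n\to+\infty$, so $F_n\to0$ and $F_0\in S(\xi)$. Hence $S(\xi)+U(\xi)=X$. Thus $f=\T(1)$ satisfies (c) in setting (D), and Theorem \ref{main} gives (1) and the final assertion.

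Assume (1). By Theorem \ref{main} in setting (D), the set $\CR$ is hyperbolic, $S(\xi)+U(\xi)=X$ for all orbits in $\A$, and $(Df,0)$ satisfies (Q) and (N). It suffices to prove that $\CR$ is a finite set of equilibria and that $\Omega=\CR$.

Let $\xi$ be an orbit in $\CR$ and let $\xi'$ be any orbit. By \eqref{injective} and \eqref{taylor}, the difference $v=\xi'-\xi$ satisfies $\|v\|_\infty\le o(1)\|v\|_\infty$ as $\|v\|_\infty\to0$. So there is $\varepsilon_0>0$ such that $\|\xi'-\xi\|_\infty\le\varepsilon_0$ implies $\xi'=\xi$. For all small $t$ this applies to $\xi'_n=\T(t)\xi_n$. Hence every point of $\CR$ is an equilibrium. Distinct equilibria are at least $\varepsilon_0$ apart, so $\CR$ is finite. Clearly $\CR\subset\Omega$.

Now let $x\in\Omega$, with $x_k\to x$, $t_k\to\infty$ and $\T(t_k)x_k\to x$. Then $x\in\A$. Write $t_k=n_k+\tau_k$ with $n_k\in\mathbb N$ and $\tau_k\in[0,1)$. Along a subsequence, $\tau_k\to\tau$ and $f^{n_k}(x_k)\to y\in\A$, and then $\T(\tau)y=x$. Since $\CR$ is a finite set of equilibria, $f^n(y)$ converges to an equilibrium $e$. So does $f^n(x)=\T(\tau)f^n(y)$.

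For large $k$, the segment $(f^n(x_k))_{0\le n\le n_k}$ stays arbitrarily close to $\A$, passes arbitrarily close to $e$, and ends arbitrarily close to $y$. Project its part from $e$ to $y$ onto $\A$, and follow it by the forward orbit of $y$ until that is close to $e$. This produces periodic pseudo-orbits through $y$ with arbitrarily small error. Hence $y\in\CR$, and $x=\T(\tau)y=y\in\CR$.
\end{proof}

\section{Applications}\label{applications}

In this section we estimate the effect of a perturbation on the attractor and on its orbits. For Morse-Smale semigroups, \cite[Theorem 5.1]{ACT} compares orbits in one direction and with a H\"older exponent. We obtain both directions with exponent one, and the perturbation may depend on time.

\begin{theorem}\label{perturb}
Let $f$ satisfy the conditions of Theorem \ref{main} in setting {\rm(D)}, and let $\U$ be an admissible neighborhood of $\A$. There are $L,\delta_0,\varepsilon_0>0$ such that the following holds for all maps $f_n:\U\to X$, $n\in\Z$, with
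\[
\delta:=\sup_n\sup_{x\in\U}\|f_n(x)-f(x)\|\le\delta_0 .
\]
\begin{enumerate}
\item For every solution $(x_n)_{n\in\Z}$ in $\U$ of $x_{n+1}=f_n(x_n)$, there is an orbit $\xi$ in $\A$ with $\sup_n\|x_n-\xi_n\|\le L\delta$.
\item If also $\Lip(f_n-f)\le\varepsilon_0$ for all $n$, then for every orbit $\xi$ in $\A$ there is such a solution with $\sup_n\|x_n-\xi_n\|\le L\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (1) holds because $(x_n)$ is a $\delta$-pseudo-orbit. For (2), take $\varepsilon_0=1/(4K)$. On $\ell^\infty(\Z,X)$ put $(\D v)_n=v_n-A_{n-1}v_{n-1}$ and
\[
R(v)_n=f_{n-1}(\xi_{n-1}+v_{n-1})-\xi_n-A_{n-1}v_{n-1}.
\]
Then $\|R(0)\|\le\delta$. If $\delta_0$ is small, $R$ is defined on the ball of radius $2K\delta$, and $\Lip R\le1/(2K)$ there. Proposition \ref{green}(3) and Lemma \ref{graves} give a solution $x_n=\xi_n+v_n$ with $\|v\|_\infty\le2K\delta$.
\end{proof}

\begin{corollary}
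Let $\T$ be a Morse-Smale semigroup and let $\U$ be an admissible neighborhood of $\A$. There is $L>0$ such that, if $\T_\epsilon$ is a semigroup with global attractor $\A_\epsilon\subset\U$ and $\delta=\sup_\U\|\T_\epsilon(1)-\T(1)\|$ is small, then
\[
\sup_{x\in\A_\epsilon}\dist(x,\A)\le L\delta .
\]
If moreover $\T$ has no periodic orbits and $\T_\epsilon(1)-\T(1)$ has a small Lipschitz constant on $\U$, then the Hausdorff distance between $\A_\epsilon$ and $\A$ is at most $L\delta$.
\end{corollary}
\begin{proof}
Every point of $\A_\epsilon$ lies on a $\delta$-pseudo-orbit of $\T(1)$ in $\U$, so the first estimate follows from Lemma \ref{attraction}. The second follows from Theorem \ref{perturb}(2), because bounded orbits of $\T_\epsilon(1)$ lie in $\A_\epsilon$.
\end{proof}

The exponent one is optimal. Conjugating $\T$ by a translation of length $\epsilon$ moves the attractor by Hausdorff distance $\epsilon$, and changes $\T(1)$ by $O(\epsilon)$ near $\A$.

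These results apply to the generic dissipative damped wave equations of \cite{BR}, which are the motivating example of \cite{ACT}. They also apply to the generic reaction-diffusion equations of \cite{BP} in any space dimension, where no spectral gap is available in general. Corollary \ref{corper} covers the generic parabolic equations on the circle of \cite{JR}, which may have periodic orbits.

\section{Appendix}

Here we state the results from functional analysis that were used above.

\begin{lemma}[{\cite[Theorem 4.13]{Rudin}}]\label{duality}
Let $Y,Z$ be Banach spaces and let $\D\in\mathcal L(Y,Z)$ satisfy $\|\psi\|\le K\|\D^*\psi\|$ for all $\psi\in Z^*$. Then for every $K'>K$, each $z\in Z$ has a preimage of norm at most $K'\|z\|$.
\end{lemma}

\begin{lemma}[\cite{Graves}]\label{graves}
Let $\D\in\mathcal L(Y,Z)$ be such that each $z\in Z$ has a preimage of norm at most $K\|z\|$. Let $R$ map the closed ball of center $w$ and radius $2K\delta$ in $Y$ into $Z$, with $\Lip R\le1/(2K)$ and $\|R(w)-\D w\|\le\delta$. Then $\D v=R(v)$ for some $v$ in this ball.
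\end{lemma}
\begin{proof}
Put $v^0=w$. Choose $v^{j+1}$ with $\D v^{j+1}=R(v^j)$ and $\|v^{j+1}-v^j\|\le K\|R(v^j)-\D v^j\|$. By induction $\|v^{j+1}-v^j\|\le2^{-j}K\delta$. So the sequence stays in the ball and converges to a solution.
\end{proof}

\begin{lemma}[\cite{Nuss}]\label{spectrum}
Let $\Pi\in\mathcal L(X)$ satisfy $\chi(\Pi^N)<1$ for some $N$. Then every spectral point $\mu$ of the complexification of $\Pi$ with $|\mu|\ge1$ is an isolated eigenvalue of finite algebraic multiplicity. In particular, it is an eigenvalue of $\Pi^*$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 7.6.5]{Henry}}]\label{henry}
Let $(B_n)_{n\in\Z}$ be a bounded sequence in $\mathcal L(X)$. Suppose that $v_n=B_{n-1}v_{n-1}+g_n$ has exactly one bounded solution for every bounded $g$. Then $(B_n)$ has an \textbf{exponential dichotomy}: there are $C>0$, $\mu\in(0,1)$ and projections $P_n$ such that $P_{n+1}B_n=B_nP_n$, the map $B_n:\operatorname{ran}P_n\to\operatorname{ran}P_{n+1}$ is an isomorphism, and
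\[
\|B_{n,m}(I-P_m)\|\le C\mu^{n-m}\quad(n\ge m),\qquad \|B_{n,m}P_m\|\le C\mu^{m-n}\quad(n\le m).
\]
Here $B_{n,m}=B_{n-1}\cdots B_m$ for $n\ge m$, and for $n<m$ it denotes the inverse of $B_{m,n}|_{\operatorname{ran}P_n}$. It follows that $\ker P_m$ and $\operatorname{ran}P_m$ consist of the values at $m$ of the bounded solutions of $v_{n+1}=B_nv_n$ on $[m,\infty)$ and on $(-\infty,m]$, respectively.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{ACT} Arrieta, J. M., Carvalho, A. N. \& Takaessu Jr., C. R. Shadowing for infinite dimensional dynamical systems. arXiv:2502.08315 (2025).

\bibitem{AS} Arrieta, J. M. \& Santamar\'ia, E. Distance of attractors of reaction-diffusion equations in thin domains. {\em J. Differential Equations} \textbf{263}, 5459--5506 (2017).

\bibitem{BK} Berger, P. \& Kocsard, A. Structural stability of the inverse limit of endomorphisms. arXiv:1306.6799 (2013).

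\bibitem{BM} Bochner, S. \& Montgomery, D. Groups of differentiable and real or complex analytic transformations. {\em Ann. of Math.} \textbf{46}, 685--694 (1945).

\bibitem{BP} Brunovsk\'y, P. \& Pol\'a\v{c}ik, P. The Morse-Smale structure of a generic reaction-diffusion equation in higher space dimension. {\em J. Differential Equations} \textbf{135}, 129--181 (1997).

\bibitem{BR} Brunovsk\'y, P. \& Raugel, G. Genericity of the Morse-Smale property for damped wave equations. {\em J. Dynam. Differential Equations} \textbf{15}, 571--658 (2003).

\bibitem{CLP} Chow, S.-N., Lin, X.-B. \& Palmer, K. J. A shadowing lemma with applications to semilinear parabolic equations. {\em SIAM J. Math. Anal.} \textbf{20}, 547--557 (1989).

\bibitem{Graves} Graves, L. M. Some mapping theorems. {\em Duke Math. J.} \textbf{17}, 111--114 (1950).

\bibitem{HS} Hale, J. K. \& Scheurle, J. Smoothness of bounded solutions of nonlinear evolution equations. {\em J. Differential Equations} \textbf{56}, 142--163 (1985).

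\bibitem{Henry} Henry, D. Geometric Theory of Semilinear Parabolic Equations. Lecture Notes in Math. 840. {\em Springer} (1981).

\bibitem{JR} Joly, R. \& Raugel, G. Generic Morse-Smale property for the parabolic equation on the circle. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{27}, 1397--1440 (2010).

\bibitem{Mane} Ma\~n\'e, R. Characterizations of AS diffeomorphisms. In Geometry and Topology, Lecture Notes in Math. 597, 389--394. {\em Springer} (1977).

\bibitem{Nuss} Nussbaum, R. D. The radius of the essential spectrum. {\em Duke Math. J.} \textbf{37}, 473--478 (1970).

\bibitem{PPT} Palmer, K. J., Pilyugin, S. Yu. \& Tikhomirov, S. B. Lipschitz shadowing and structural stability of flows. {\em J. Differential Equations} \textbf{252}, 1723--1747 (2012).

\bibitem{Pil} Pilyugin, S. Yu. Shadowing in Dynamical Systems. Lecture Notes in Math. 1706. {\em Springer} (1999).

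\bibitem{PT} Pilyugin, S. Yu. \& Tikhomirov, S. Lipschitz shadowing implies structural stability. {\em Nonlinearity} \textbf{23}, 2509--2515 (2010).

\bibitem{Rudin} Rudin, W. Functional Analysis. Second edition. {\em McGraw-Hill} (1991).

\bibitem{SS} Sacker, R. J. \& Sell, G. R. Dichotomies for linear evolutionary equations in Banach spaces. {\em J. Differential Equations} \textbf{113}, 17--67 (1994).

\bibitem{SW} Steinlein, H. \& Walther, H.-O. Hyperbolic sets, transversal homoclinic trajectories, and symbolic dynamics for $C^1$-maps in Banach spaces. {\em J. Dynam. Differential Equations} \textbf{2}, 325--365 (1990).

\bibitem{T1} Tikhomirov, S. Generalized hyperbolicity for diffeomorphisms of Banach spaces. arXiv:2510.05499 (2025).

\bibitem{T2} Tikhomirov, S. Discontinuous generalized hyperbolicity and structural stability. arXiv:2610.04179 (2026).

\end{thebibliography}
\end{document}
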